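\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bk}{\mathbf k}
\begin{document}

\title{Using Correlation Inequalities to Determine\\ the Continuum Limit of\\ Affinely Quantized Scalar Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Affine quantization adds a repulsive term, proportional to $\hbar^2/\vp^2$, to the Hamiltonian of a scalar field. It has been proposed as a way to obtain interacting versions of non-renormalizable models. We determine the continuum limit of the ground state of this Hamiltonian for every even power $p\ge4$ and every spacetime dimension $n\ge2$. The lattice theory has no critical point, however negative the squared bare mass is. Its fluctuations become Gaussian as the cutoff is removed, uniformly in the bare parameters. When an explicit effective mass has a finite positive limit, all Schwinger functions of the centered field converge to those of the free field of that mass. When the effective mass diverges, as it does at every fixed positive bare coupling, the limit is white noise. Thus the affine term does not rescue non-renormalizable models, and it also removes the interaction of the $\vp^4_2$ and $\vp^4_3$ models.
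\end{abstract}

\section{Introduction}
\subsection{The affine kinetic term for one variable}
Affine quantization uses the operators $Q\neq0$ and $D=(QP+PQ)/2$ in place of $Q$ and $P$. With $\hbar=1$, the square of the classical momentum becomes
\begin{equation}
DQ^{-2}D=-\frac{d^2}{dx^2}+\frac{3}{4x^2}\;. \label{one}
\end{equation}
This expression annihilates $x^{3/2}$ and $x^{-1/2}$. Only the first is square integrable near the origin, so no boundary condition is needed there, and the two half-lines do not communicate. For an oscillator on a half-line the result is an equally spaced spectrum with twice the usual spacing \cite{gouba}.

\subsection{The question for fields}
Klauder \cite{klauder} proposed to use (\ref{one}) at every point of space, and argued that this can give acceptable quantum theories for non-renormalizable scalar models. His support came from models without a gradient term, and the continuum limit with the gradient term was left open.

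We find that limit. The main step is an inequality which bounds the susceptibility by the fourth power of the mean field. It holds even when the potential is far from convex. It implies that long-range correlations occur only when the field lies far from the barrier. There the relative fluctuations are small, and the field equation becomes linear.

Section 2 states the results and Sec.~3 collects basic estimates. Section 4 proves the inequality, and Sec.~5 takes the limit.

\section{Canonical and Affine Continuum Limits\\ of Scalar Fields}
\subsection{Known results from canonical quantization}
The canonical $\vp^4$ model has interacting continuum limits for $n=2$ and $n=3$ \cite{bfsokal}. Its scaling limits, taken at the critical point or from the symmetric phase, are Gaussian for $n\ge5$ \cite{aiz,fro} and for $n=4$ \cite{adc}. These theorems do not apply to the affine model, whose field is confined to a half-line and has a nonzero mean.

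\subsection{The affine lattice Hamiltonian}
Let $s=n-1\ge1$, let $p\ge4$ be even, and let $\Lambda=(\Z/N\Z)^s$, with $N\ge4$ even, be a lattice of spacing $a$. The lattice affine field of \cite{klauder} is $\hat\kappa_\bk=-ia^{-s}(\vp_\bk\,\partial/\partial\vp_\bk+\frac12)$, and the kinetic energy density is $\frac12\hat\kappa_\bk\vp_\bk^{-2}\hat\kappa_\bk$. By (\ref{one}), the Hamiltonian is
\begin{align}
H&=a^s\sum_\bk\Big\{-\frac{a^{-2s}}2\frac{\partial^2}{\partial\vp_\bk^2}+\sum_{\bk^*}\frac{(\vp_{\bk^*}-\vp_\bk)^2}{2a^2}+U_a(\vp_\bk)\Big\}\;,\label{H}\\
U_a(\vp)&=c\,a^{-2s}\vp^{-2}+\tfrac12m_0^2\,\vp^2+g_0\,\vp^p\;,\nonumber
\end{align}
where $\bk^*$ runs over the $s$ forward neighbors of $\bk$ and $c=3/8$. Our proofs allow any fixed $c>0$. The bare parameters are \emph{admissible} if $g_0>0$ and $m_0^2$ is any real number, or if $g_0=0$ and $m_0^2>0$.

We take the Friedrichs extension from $C_c^\infty((\R\setminus\{0\})^\Lambda)$. It is a direct sum over the sign patterns of the field. After reflection to the positive orthant, each bond with unlike signs contributes an extra positive term $2a^{s-2}\vp_\bk\vp_{\bk^*}$. Hence the ground space is spanned by two mirror-image states, one with all signs positive and one with all signs negative. We use the positive one, and write $\av{\cdot}$ for expectations in its imaginary-time process. Extend the field periodically to $\Z^s$ and set, for real $f\in C_c^\infty(\R^n)$,
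\[
\Phi_a(f)=a^s\sum_{\bk\in\Z^s}\int f(a\bk,t)\,[\vp_\bk(t)-\av{\vp}]\,dt\;.
\]

Since $U_a'(\vp)/\vp$ is strictly increasing, $U_a$ has a single minimum $\vp_*$ on $(0,\infty)$. Define the \emph{effective mass} by $m_a^2=U_a''(\vp_*)$. In terms of $y=a^{s/2}\vp_*$ and $\hat g=g_0\,a^{-s(p-2)/2}$,
\begin{equation}
m_0^2=2c\,y^{-4}-p\,\hat g\,y^{p-2}\;,\qquad m_a^2=8c\,y^{-4}+p(p-2)\,\hat g\,y^{p-2}\;.\label{mass}
\end{equation}

\subsection{Computer studies of the affine models}
The evidence obtained since \cite{klauder} is numerical. Monte Carlo studies of discrete-time versions of (\ref{H}) were reported to give nontrivial $\vp^4_4$ and $\vp^{12}_3$ models \cite{fk1,f1}. Fixing the renormalized mass in \cite{f1} required negative $m_0^2$ (see \cite{f2}), so this range of parameters matters.

The closest earlier work is that of Fantoni and Klauder \cite{fk2}, who asked whether the model with $g_0=0$ describes particles, and whether they interact. They observed a growing mean field, and noted that it drives their estimate of the renormalized coupling toward the value $2$. Their fits of the two-point function suggested a free field of mass $m_0$, although they pointed out that the curvature of the potential gives $2m_0$. Later studies \cite{f2,fk3} use ``scaled'' actions, in which $\hat g$ is held fixed, and again report nontrivial behavior.

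\subsection{Results from affine quantization}
\begin{theorem}\label{gap}
For every $a>0$ and all admissible $m_0^2,g_0$, the restriction of $H$ to positive fields has a spectral gap that is bounded below independently of $N$.
\end{theorem}

For the continuum limit we impose the box condition
\begin{equation}
Na\ge1\;,\qquad (Na)^2\,m_a\ge a\;.\label{box}
\end{equation}
For given $a,m_0^2,g_0$ it holds for all large $N$. In a box of fixed side $\ell\ge1$ it excludes only $m_a<a/\ell^2$.

\begin{theorem}\label{main}
Let $n\ge2$. Let $m_0^2$, $g_0$ and $N$ depend on $a$ in any way, subject to admissibility and (\ref{box}).
\begin{enumerate}
\item[(i)] Let $f,\bar f\in C_c^\infty(\R^n)$ with $|f|\le\bar f\not\equiv0$, and let $S_a^2=\Var\Phi_a(\bar f)$. There are $C$ and $a_0>0$, depending only on $s,p,c,f,\bar f$, such that for $a\le a_0$ and real $\theta$,
\[
\Big|\av{e^{i\theta\Phi_a(f)/S_a}}-e^{-\theta^2\Var\Phi_a(f)/2S_a^2}\Big|\le C(\theta^2+|\theta|^3)\,a^{1/1600}\;.
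\]
Consequently, if $z_a\Phi_a(f)$ converges in law for every $f$, for some real numbers $z_a$, then the limiting field is Gaussian.
\item[(ii)] Suppose that $m_a\to m\in(0,\infty)$ and $Na\to\ell\in[1,\infty]$. Then $\Phi_a$ converges, in finite-dimensional laws and in all moments, to the free field with covariance $(-\nabla^2+m^2)^{-1}$, periodic in space with period $\ell$ when $\ell<\infty$. Moreover $\av{\vp}/\vp_*\to1$, so $\av\vp$ diverges at least as fast as $a^{-s/2}$.
\item[(iii)] Suppose that $m_a\to\infty$ and $Na\to\ell\in[1,\infty]$. Then, for suitable $z_a$, the finite-dimensional laws of $z_a\Phi_a$ converge to those of white noise on the same spacetime.
\end{enumerate}
\end{theorem}

Minimizing (\ref{mass}) over $y$ gives $m_a^2\ge{\rm const}\cdot\hat g^{4/(p+2)}$. At fixed $g_0>0$ we have $\hat g\to\infty$, so the limit is white noise for every choice of $m_0^2(a)$. At fixed $\hat g$ and $m_0^2$, the limit is the free field whose mass is given by (\ref{mass}). For $g_0=0$ that mass is exactly $2m_0$, which answers the questions of \cite{fk2} for the Hamiltonian (\ref{H}).

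Several established ideas enter the proofs. The random walk representation is due to Brydges, Fr\"ohlich and Spencer \cite{bfs}, and we derive it from a generator as in \cite{bhs}. The deduction of a gap from the two-point function follows Simon \cite{simongap}. The two central limit arguments follow Newman \cite{newman} and Stein \cite{stein}. The new step is to leave the barrier out of the random walk weights and treat it as an external field. This field decreases with $\vp$, so the FKG inequality controls it.

\section{Basic Properties of the Ground State}
\subsection{Convenient units}
The letter $C$ denotes constants that depend only on $s,p,c$, and $C_k$ may depend on $k$ as well. Put
\[
\Theta=\max(a^{-1},m_a)\;,\quad u=(\Theta a^s)^{1/2}\vp\;,\quad J=(a\Theta)^{-2}\;,\quad M=m_a/\Theta\;.
\]
Then $\max(J,M)=1$ and $H=\Theta h$, where
\[
h=\sum_{x\in\Lambda}\Big[-\frac12\frac{\partial^2}{\partial u_x^2}+V(u_x)\Big]+\frac J2\sum_{\av{xy}}(u_x-u_y)^2\;,\qquad V(u)=\frac c{u^2}+\frac\mu2u^2+\lambda u^p\;.
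\]
Let $r$ be the minimum point of $V$, so that $V''(r)=M^2$. With $\xi=u/r$, $A=2c/r^4$ and $B=p\lambda r^{p-2}$,
\begin{equation}
V'(u)=r\,[A(\xi-\xi^{-3})+B(\xi^{p-1}-\xi)]\;,\label{Vp}
\end{equation}
where $\mu=A-B$ and $M^2=4A+(p-2)B\le1$. It follows that
\begin{equation}
r\ge(8c)^{1/4}M^{-1/2}\ge C^{-1}\;,\qquad|\mu|\le\tfrac12\;,\qquad\lambda\le C\;.\label{par}
\end{equation}
Also, $V'(u)$ has the sign of $u-r$, and
\begin{equation}
|V'(u)|\ge A|u-r|\;,\qquad V(u)-V(r)\ge C^{-1}M^2(u-r)^2\;.\label{low}
\end{equation}
For the second bound, integrate $|V'|\ge C^{-1}M^2|u-r|$, which holds for $u\ge r/2$, and use monotonicity for $u<r/2$. Finally, for $\xi$ in a fixed compact subset of $(0,\infty)$,
\begin{equation}
|V''(u)-M^2|\le CM^2|\xi-1|\;.\label{curv}
\end{equation}

\subsection{The Euclidean description}
Let $\psi>0$ and $E_0$ be the normalized ground state of $h$ and its energy, and let $u_z$, $z=(x,t)\in\Lambda\times\R$, be the associated stationary process. We write
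\begin{gather*}
\textstyle\int dz=\sum_x\int dt\;,\qquad u(f)=\int f(z)\,u_z\,dz\;,\qquad X(f)=u(f)-\av{u(f)}\;,\\
v=\av{u_z}\;,\qquad G(w-z)=\Cov(u_z,u_w)\;,\qquad\Delta=\partial_t^2+J\Delta_\Lambda\;.
\end{gather*}
For a function $F$ of one variable, $F[g]=\int g(z)F(u_z)\,dz$. The distance $|w|$ is measured in the periodic maximum norm.

We approximate the process on the finite lattice $\Gamma=\Lambda\times(\tau\Z/T\Z)$, with $\tau\le1$ and $T/\tau$ even, by the probability measure on $(0,\infty)^\Gamma$ with density proportional to
\begin{equation}
\exp\Big\{-\tau\sum_{z\in\Gamma}\big[\tfrac12u_z(-\Delta u)_z+V(u_z)\big]\Big\}\;.\label{disc}
\end{equation}
Here $\partial_t^2$ is replaced by a second difference. As $\tau\to0$ and then $T\to\infty$, these measures converge to the ground state process, together with their polynomial and exponential moments. This is the standard Feynman--Kac approximation \cite{simonbook}. The singularity causes no difficulty: after a positive quadratic term is moved into the Gaussian part, the remaining weights are bounded, and they converge on every continuous path whose minimum is not exactly zero.

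We use two known inequalities for (\ref{disc}). Both pass to the limit.

\emph{The FKG inequality} \cite{fkg}. Increasing functions of the field are positively correlated. This holds for arbitrary site-dependent potentials. In particular, $G\ge0$, and adding an increasing function to the action lowers the mean of every increasing function. Write $F\prec F^*$ if $F^*+F$ and $F^*-F$ are both increasing. Applying FKG to these sums gives \cite{newman}
\begin{equation}
F\prec F^*,\ \ \tilde F\prec\tilde F^*\quad\Longrightarrow\quad|\Cov(F,\tilde F)|\le\Cov(F^*,\tilde F^*)\;.\label{dom}
\end{equation}

\emph{Gaussian domination} \cite{fss}. Let $\nabla_eu$ be the difference across the bond $e$. Put $J_e=1/\tau$ on temporal bonds and $J_e=\tau J$ on spatial bonds. Then, whatever the site-independent potential,
\begin{equation}
\textstyle\av{\exp\sum_eg_e\nabla_eu}\le\exp\big(\frac12\sum_eg_e^2/J_e\big)\;.\label{GD}
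\end{equation}
Say that a variable $Y$ has \emph{width} $b$ if $\av{e^{\theta Y}}\le e^{\theta^2b^2/2}$ for all real $\theta$. Widths are subadditive and are preserved by averaging. By (\ref{GD}), $u_x(t)-u_x(t')$ has width $|t-t'|^{1/2}$.

\subsection{Small and large field behavior}
Let $\alpha>1$ solve $\alpha(\alpha-1)=2c$. For $c=3/8$ we have $\alpha=3/2$.

\begin{lemma}\label{apriori}
For all admissible parameters and all $N$:
\begin{enumerate}
\item[(a)] $\PP(u_z<y)\le Cy^{2\alpha+1}$;
\item[(b)] $\av{\exp(\frac12M|u_z-r|)}\le C$, and hence $\av{u_z^k}\le C_kr^{2k}$;
\item[(c)] $G(0,t)\ge C^{-1}$ for $|t|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In (\ref{disc}), condition on the fields at all spatial sites other than $x$. These fields are positive. By (\ref{par}), the derivative of the conditional potential at $x$ is at most $-2c/u^3+Cu$ on $(0,1)$. By FKG, the field at $x$ therefore dominates a single chain confined to $(0,1)$, with potential $c/u^2+Cu^2/2$. In the limit, $\PP(u_z<y)\le\int_0^y\psi_1^2$, where $\psi_1$ is the ground state of this fixed one-variable problem. Its Frobenius exponents at $0$ are $\alpha$ and $1-\alpha$. Finite energy selects $\psi_1=O(u^\alpha)$.

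(b) A product trial state supported in $[r,r+1]^\Lambda$ gives, by (\ref{curv}),
\begin{equation}
E_0\le|\Lambda|\,(V(r)+C)\;.\label{E0}
\end{equation}
Let $Q$ be either of the monotone functions $C^{-1}M^2(u-r)_\pm^2$, with the constant of (\ref{low}). By translation invariance, FKG, and the Feynman--Kac formula,
\[
\av{e^{\int_0^1Q(u_0(t))dt}}^{|\Lambda|}\le\av{e^{\sum_x\int_0^1Q(u_x(t))dt}}=\big(\psi,e^{-(h-\sum_xQ(u_x)-E_0)}\psi\big)\le e^{C|\Lambda|}\;.
\]
With $\bar u=\int_0^1u_0(t)\,dt$, Jensen's inequality gives $\av{e^{Q(\bar u)}}\le C$, and so $\av{e^{M|\bar u-r|}}\le C$. The difference $u_0(0)-\bar u$ has width $1$, and $M\le1$. The Schwarz inequality gives the exponential bound. The moment bound follows because $M^{-1}\le Cr^2$.

(c) By (\ref{E0}), the kinetic energy per site is at most $C$. The uncertainty principle then gives $G(0,0)\ge C^{-1}$. Write $G(0,t)=\int e^{-E|t|}d\rho(E)$. The measure $\rho$ has mass $G(0,0)$ and first moment $(u_0\psi,(h-E_0)u_0\psi)=\frac12$. Jensen's inequality gives $G(0,t)\ge G(0,0)\,e^{-|t|/2G(0,0)}$.
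\end{proof}

Since $2\alpha+1>3$, parts (a) and (b) show that for some $q>1$,
\begin{equation}
\av{|V'(u_z)|^q}\le Cr^C\;.\label{Lq}
\end{equation}

\subsection{The field equation}
\begin{lemma}\label{SDlem}
We have $\av{V'(u_z)}=0$. Let $f$ and $g$ be smooth in $t$, with $f$ of compact support and $g$ rapidly decreasing together with its derivatives. If $\Psi\in C^1(\R)$ has a polynomially bounded derivative, then
\begin{equation}
\av{\{u(-\Delta g)+V'[g]\}\,\Psi(X(f))}=(f,g)\,\av{\Psi'(X(f))}\;.\label{SD}
\end{equation}
\end{lemma}
\begin{proof}
For (\ref{disc}), both identities follow by integration by parts. The factor $e^{-\tau c/u^2}$ removes the boundary terms. To pass to the limit we need uniform integrability of the barrier force $\beta(u)=2c/u^3$.

Let $\chi_\epsilon=\prod_x\chi(u_x/\epsilon)$, where $0\le\chi\le1$ is smooth, vanishes on $(0,2]$, and equals $1$ on $[3,\infty)$. By Lemma \ref{apriori}(a),
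\[
(\chi_\epsilon\psi,(h-E_0)\chi_\epsilon\psi)=\tfrac12\textstyle\int|\nabla\chi_\epsilon|^2\psi^2=O(\epsilon^{2\alpha-1})=o(\epsilon)\;.
\]
Translate $\chi_\epsilon\psi$ by $-\epsilon$ in every coordinate. This changes only the terms $V(u_x)$ in the energy. The variational principle gives
\[
0\le o(\epsilon)+\textstyle\sum_x\av{\chi_\epsilon^2\,[V(u_x-\epsilon)-V(u_x)]}\;.
\]
For $u\ge2\epsilon$ the bracket is at most $C\epsilon(u^{-3}+u^{p-1})$ in modulus. Dominated convergence yields $\av{V'}\le0$, that is, $\av{\mu u+p\lambda u^{p-1}}\le\av\beta$.

For (\ref{disc}) these two means are equal, and the polynomial one converges. So the discrete means of $\beta$ have a limit which is at most $\av\beta$. By Fatou's lemma it equals $\av\beta$, and thus $\av{V'}=0$. The discrete means of $(\beta-k)_+=\beta-\min(\beta,k)$ then converge to $\av{(\beta-k)_+}$, which vanishes as $k\to\infty$. This proves (\ref{SD}) for bounded $\Psi,\Psi'$ and compactly supported $g$. The general case follows by truncation, using (\ref{Lq}) and Lemma \ref{apriori}(b).
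\end{proof}

\section{The Absence of a Critical Point}
\subsection{A bound on the susceptibility}
Put $\gamma=\min(1,2c/v^4)$. By Lemma \ref{apriori}(b), $\gamma^{-1}\le Cr^8$.

\begin{lemma}\label{walk}
For all admissible parameters, all $N$, and all $L\ge0$,
\begin{equation}
\int G(w)\,dw\le\frac{v^4}{2c}\;,\qquad\int_{|w|>L}G(w)\,dw\le C\gamma^{-1}e^{-\gamma L/4}\;.\label{chi}
\end{equation}
Let $\bar v\ge v$, and let $j$ be piecewise continuous with compact support and $\|j\|_\infty<c/(32\bar v^3)$. Then
\begin{equation}
\av{e^{X(j)}}\le\exp\big(8\bar v^4\|j\|_2^2/c\big)\;.\label{expo}
\end{equation}
\end{lemma}
\begin{proof}
It is enough to prove these bounds for (\ref{disc}), with $\int dz$ read as $\tau\sum_z$.

\emph{Step 1: deformed measures.} The function $W(\rho)=\frac12\mu\rho+\lambda\rho^{p/2}$ is convex on $[0,\infty)$ for either sign of $\mu$. For a source $j$ and $\nu\in[0,\infty)^\Gamma$, put
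\[
I_\nu(u)=\tau\sum_z\big[\tfrac12u_z(-\Delta u)_z+c\,u_z^{-2}+W(u_z^2+2\nu_z/\tau)-j_zu_z\big]\;.
\]
Let $\av\cdot_\nu$ be the expectation with weight $e^{-I_\nu}$, and let $Z(\nu)=\int e^{-I_\nu}/\int e^{-I_0}$. Since $W$ is convex and $u>0$, the difference $I_\nu-I_0$ is increasing in $u$. Hence $\av F_\nu\le\av F_0$ for increasing $F$. Define
\[
v_j=\max_z\av{u_z}_0\;,\qquad\eta=2c\,v_j^{-3}+\min_zj_z\;,
\]
and assume that $\eta>0$. Jensen's inequality gives, for all $z$ and $\nu$,
\begin{equation}
\av{u_z}_\nu\le v_j\;,\qquad\av{\beta(u_z)+j_z}_\nu\ge\eta\;.\label{force}
\end{equation}

\emph{Step 2: the random walk.} Let $Y_\zeta$, $\zeta\ge0$, be the walk on $\Gamma$ with generator $\Delta$, started at $x\in\Gamma$. Let $\nu(\zeta)$ be its vector of occupation times, and let $\mathbb E$ be its expectation. The pair $(Y_\zeta,\nu(\zeta))$ has generator $\Delta_z+\partial/\partial\nu_z$. For a polynomial $F$, set $\mathcal U_F(z,\nu)=Z(\nu)\av{u_zF}_\nu$. Writing $W'_z=W'(u_z^2+2\nu_z/\tau)$, we have
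\[
\partial I_\nu/\partial\nu_z=2W_z'\;,\qquad(\Delta u)_z-2u_zW_z'=-\tau^{-1}\partial I_\nu/\partial u_z-\beta(u_z)-j_z\;.
\]
Integration by parts therefore gives
\begin{equation}
\Big(\Delta_z+\frac\partial{\partial\nu_z}\Big)\mathcal U_F=-Z(\nu)\Big\langle\frac1\tau\frac{\partial F}{\partial u_z}+(\beta(u_z)+j_z)F\Big\rangle_\nu\;.\label{gen}
\end{equation}

Take $F=1$, and put $\mathcal A(\zeta)=\mathbb E\,\mathcal U_1(Y_\zeta,\nu(\zeta))\ge0$ and $Z_\zeta=Z(\nu(\zeta))$. By (\ref{force}) and (\ref{gen}),
\[
\mathcal A'(\zeta)\le-\eta\,\mathbb EZ_\zeta\le-(\eta/v_j)\,\mathcal A(\zeta)\;,\qquad\mathcal A(0)\le v_j\;.
\]
It follows that
\begin{equation}
\int_{\zeta_0}^\infty\mathbb EZ_\zeta\,d\zeta\le\frac{\mathcal A(\zeta_0)}\eta\le\frac{v_j}\eta\,e^{-\eta\zeta_0/v_j}\;.\label{life}
\end{equation}

Next take $F=u_w-\av{u_w}_0$, so that $\mathcal U_F(x,0)=\Cov_0(u_x,u_w)$. Because $\beta$ is decreasing, FKG and (\ref{force}) give
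\[
\av{(\beta(u_z)+j_z)F}_\nu\le\av{\beta(u_z)+j_z}_\nu\,\big(\av{u_w}_\nu-\av{u_w}_0\big)\le0\;.
\]
Thus (\ref{gen}) implies, for every $\zeta_1$,
\[
\tau\Cov_0(u_x,u_w)\le\mathbb E\int_0^{\zeta_1}Z_\zeta\,\mathbf 1(Y_\zeta=w)\,d\zeta+\tau\,\mathbb E\,\mathcal U_F(Y_{\zeta_1},\nu(\zeta_1))\;.
\]
Now $\mathcal U_F(z,\nu)\le Z(\nu)\av{u_zu_w}_0$, and by (\ref{life}), $\mathbb EZ_{\zeta_1}\to0$ along a sequence $\zeta_1\to\infty$. Hence
\begin{equation}
\tau\Cov_0(u_x,u_w)\le\mathbb E\int_0^\infty Z_\zeta\,\mathbf 1(Y_\zeta=w)\,d\zeta\;,\qquad\tau\sum_w\Cov_0(u_x,u_w)\le\frac{v_j}\eta\;.\label{cov}
\end{equation}

\emph{Step 3: zero source.} For $j=0$ we have $v_j/\eta=v^4/2c$, which is the first bound in (\ref{chi}). For the second, $W'\ge\mu/2$ gives $Z_\zeta\le e^{|\mu|\zeta}\le e^{\zeta/2}$. Each coordinate $d$ of the unwrapped displacement of the walk satisfies $\mathbb Ee^{\pm d}\le e^{2\zeta}$, since $\tau,J\le1$. So $|Y_\zeta-x|>L$ has probability at most $2n\,e^{2\zeta-L}$. Sum (\ref{cov}) over $|w-x|>L$. Use these two estimates for $\zeta\le L/4$, and (\ref{life}) for $\zeta>L/4$. The result is at most $2n\,e^{-L/4}+\gamma^{-1}e^{-\gamma L/4}$.

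\emph{Step 4: small sources.} Consider the sources $\theta j$, $0\le\theta\le1$. As long as $v_{\theta j}\le2\bar v$, we have $\eta\ge c/(8\bar v^3)$, and the sum in (\ref{cov}) is at most $16\bar v^4/c$. Each mean $\av{u_z}$ then has $\theta$-derivative at most $\bar v/2$. By continuity, $v_{\theta j}\le3\bar v/2$ on the whole interval. The covariance matrix is symmetric with nonnegative entries, so the variance of $u(j)$ is at most $16\bar v^4\|j\|_2^2/c$ for every $\theta$. This variance is the second derivative of $\log\av{e^{\theta X(j)}}$. Integrating twice gives (\ref{expo}).
\end{proof}

\subsection{The spectral gap}
\begin{proof}[Proof of Theorem \ref{gap}]
Let $F$ be a bounded real Lipschitz function of the fields at one time. By (\ref{dom}), its autocovariance at time $t$ is at most a multiple of $\sum_xG(x,t)$. The autocovariance decreases in $t$, so by (\ref{chi}) it is $O(e^{-\gamma t/4})$. The spectral measure of $(F-\av F)\psi$ for $h-E_0$ is therefore supported in $[\gamma/4,\infty)$. These vectors span a dense subspace of $\psi^\perp$. The gap of $H$ is thus at least $\Theta\gamma/4\ge C^{-1}\Theta r^{-8}$, and $\Theta$ and $r$ do not depend on $N$.
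\end{proof}

\section{Taking the Continuum Limit}
From now on we assume (\ref{box}), which implies $N\ge M^{-1/2}$. We first treat large $r$. Put
\[
\delta=r^{-1/16}\;,\qquad\mathcal I=[\,r-6\delta r,\;r+6\delta r\,]\;.
\]

\subsection{The field stays near the minimum}
\begin{lemma}\label{conc}
For $r\ge C$ we have $|v-r|\le C\delta r$ and $\PP(u_z\notin\mathcal I)\le C\exp(-r^{1/16}/C)$.
\end{lemma}
\begin{proof}
If $M>r^{-1/2}$, both claims follow from Lemma \ref{apriori}(b). Otherwise $M<1$, so $J=1$, and $N\ge r^{1/4}$. Let $R=\lfloor r^{1/4}\rfloor$ and $\bar v=\max(v,r)$. Let $\tilde u(t)$ be the average of the field over a row of $R$ sites beginning at $0$, and let $\hat u$ be the average of $\tilde u(t)$ over $0\le t\le\bar v^2$. By (\ref{GD}), the three variables
\[
\textstyle u_0(0)-\int_0^1u_0\,dt\;,\qquad\int_0^1(u_0-\tilde u)\,dt\;,\qquad\int_0^1\tilde u\,dt-\hat u
\]
have widths $1$, $\sqrt R$ and $\bar v/\sqrt R$. So $u_0(0)-\hat u$ has width $C\bar v/\sqrt R$.

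Apply (\ref{expo}) with $j=\pm2\bar v^{-3}R^{-1/2}$ on the region defining $\hat u$, and $j=0$ elsewhere. This is allowed for large $r$, and gives $\av{\exp(2\sqrt R\,|\hat u-v|/\bar v)}\le C$. By the Schwarz inequality, $\av{\exp(\sqrt R\,|u_z-v|/\bar v)}\le C$. The event $\mathcal E=\{|u_z-v|\le\delta\bar v\}$ therefore satisfies
\[
\PP(\mathcal E^c)\le C\exp(-r^{1/16}/C)\;.
\]

Suppose that $|v-r|>2\delta\bar v$. By (\ref{low}), $V'(u_z)$ has a fixed sign on $\mathcal E$, and its modulus there is at least $2c\delta/r^3$. By (\ref{Lq}) and H\"older's inequality, the contribution of $\mathcal E^c$ to $\av{V'}$ is smaller than every power of $1/r$. For large $r$ this contradicts $\av{V'}=0$. Hence $|v-r|\le2\delta\bar v$, so $\bar v\le2r$, and $\mathcal E$ implies $u_z\in\mathcal I$.
\end{proof}

This is where $n\ge2$ is needed. For a single oscillator there is no row of sites to average over.

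\subsection{The field equation becomes linear}
Let $K=(-\Delta+M^2)^{-1}$. The operator $M^2K$ is convolution with a probability density.

\begin{lemma}\label{stein}
Let $r\ge C$, and let $f$ be smooth in $t$ with compact support. Put $X=X(f)$, $\sigma^2=(f,Kf)$ and $\mathcal D=C\delta\,(\Var u(|f|)+\|f\|_2^2)$. Then
\[
|\Var X-\sigma^2|\le\mathcal D\;,\qquad|\av{e^{i\theta X}}-e^{-\theta^2\sigma^2/2}|\le\theta^2\mathcal D\;.
\]
\end{lemma}
\begin{proof}
Let $F(u)=V'(u)-M^2(u-r)$ and $g=Kf$. The expression in braces in (\ref{SD}) equals $X+F[g]$ plus a constant, and it has mean zero. Therefore
\begin{equation}
\av{X\Psi(X)}-\sigma^2\av{\Psi'(X)}=-\Cov(F[g],\Psi(X))\;.\label{st}
\end{equation}
By (\ref{curv}), $|F'|\le C\delta M^2$ on $\mathcal I$. Hence
\begin{equation}
F(u)\prec C\delta M^2u+F_1(u)\;,\qquad F_1(u)=\int_r^u|F'(y)|\,\mathbf 1(y\notin\mathcal I)\,dy\;.\label{split}
\end{equation}

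We claim that for every $k$,
\begin{equation}
\int\Cov(F_1(u_0),u_w)\,dw\le C_kr^{-k}\;,\label{tail}
\end{equation}
where $u_0$ now denotes the field at the spacetime origin. Put $\omega_w(y)=\Cov(\mathbf 1(u_0>y),u_w)$. This is nonnegative by FKG, and $\int\omega_w(y)\,dy=G(w)$. Choose $\vartheta\in(0,1)$ with $4/(1-\vartheta)<2\alpha+2$, and let $F_2(u)=\int_r^u(F_1')^{1/(1-\vartheta)}dy$. By Fubini's theorem and H\"older's inequality,
\[
\Cov(F_1(u_0),u_w)=\int F_1'(y)\,\omega_w(y)\,dy\le G(w)^\vartheta\,\Cov(F_2(u_0),u_w)^{1-\vartheta}\;.
\]
We have $F_1'(y)\le C(y^{-4}+y^{p-2})$. By Lemma \ref{apriori} and the choice of $\vartheta$, both $F_1(u_0)$ and $F_2(u_0)$ have a moment of some order greater than $1$ that is bounded by $Cr^C$. They vanish on $\mathcal I$. Lemma \ref{conc} and H\"older's inequality then give, for some $q>1$ and all $k$,
\begin{equation}
\av{|F_1(u_0)|^q}+\av{|F_2(u_0)|^q}\le C_kr^{-k}\;.\label{small}
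\end{equation}
With Lemma \ref{apriori}(b), this gives $\Cov(F_2(u_0),u_w)\le C_kr^{-k}$ for all $w$. Finally, H\"older's inequality on unit shells and (\ref{chi}) give
\[
\int G^\vartheta\,dw\le C\sum_{L=0}^\infty(1+L)^n\big(\gamma^{-1}e^{-\gamma L/4}\big)^\vartheta\le Cr^C\;.
\]
This proves (\ref{tail}).

If $\Psi$ is real and $|\Psi'|\le1$, then $\Psi(X)\prec u(|f|)$. Since $|g|\le K|f|$, we obtain from (\ref{dom}), (\ref{split}), (\ref{tail}) and Young's inequality that
\[
|\Cov(F[g],\Psi(X))|\le C\delta\,\Cov\big(u(M^2K|f|),u(|f|)\big)+C_kr^{-k}M^{-2}\|f\|_2^2\;.
\]
The variable $u(M^2K|f|)$ is an average of translates of $u(|f|)$, so the covariance on the right is at most $\Var u(|f|)$. Also $M^{-2}\le Cr^4$. The right side of (\ref{st}) is thus at most $\mathcal D$ in modulus.

The choice $\Psi(X)=X$ gives the first assertion. The choices $\cos\theta X$ and $\sin\theta X$ show that $e(\theta)=\av{e^{i\theta X}}$ obeys $|e'(\theta)+\theta\sigma^2e(\theta)|\le2|\theta|\mathcal D$. Integration gives the second.
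\end{proof}

\subsection{Gaussian behavior for all bare parameters}
We now prove Theorem \ref{main}, and allow $C$ to depend on $f$ and $\bar f$. Put
\[
f_a(x,t)=\sum_{\bk\in\Z^s}f\big(a(x+N\bk),\,t/\Theta\big)\;,\qquad\Omega=\Theta a^{-s}\;,
\]
so that $\Phi_a(f)=a^{s/2}\Theta^{-3/2}X(f_a)$. Since $Na\ge1$, we have $|f_a|\le\bar f_a\le C$. These functions are supported on at most $Ca^{-s}$ sites and a time interval of length $C\Theta$. Let $S^2=\Var u(\bar f_a)$. By $G\ge0$ and Lemma \ref{apriori}(c), for small $a$,
\begin{equation}
\Var u(|f_a|)\le S^2\;,\qquad\|f_a\|_2^2\le C\Omega\le CS^2\;.\label{norm}
\end{equation}

\begin{proof}[Proof of (i)]
If $r\ge a^{-1/100}$, then $\mathcal D\le Ca^{1/1600}S^2$, and Lemma \ref{stein} gives the estimate.

Suppose that $r<a^{-1/100}$. Cut the time axis into intervals of length $\Theta^{1/2}$. This splits $f_a$ into at most $C\Theta^{1/2}$ pieces $f^i$. Put $X_i=X(f^i)$. Two points in different pieces lie on opposite sides of a cut. For a given cut and time separation $t$, the earlier time ranges over an interval of length $t$. By (\ref{chi}), $\int|w|\,G\,dw\le C\gamma^{-2}\le Cr^{16}$, and therefore
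\[
\Xi\equiv\sum_{i<k}\Cov\big(u(|f^i|),u(|f^k|)\big)\le Ca^{-s}\Theta^{1/2}r^{16}\le Cr^{16}\Theta^{-1/2}S^2\;.
\]
Separate the factors $e^{i\theta X_i/S}$ one at a time, applying (\ref{dom}) to real and imaginary parts. This gives
\[
\Big|\av{e^{i\theta X(f_a)/S}}-\prod_i\av{e^{i\theta X_i/S}}\Big|\le4\theta^2\,\Xi/S^2\;.
\]
Likewise $|\Var X(f_a)-\sum_i\Var X_i|\le2\Xi$.

Apply (\ref{expo}) with $\bar v=Cr^2$ and $j=\pm f^i/b$, where $b$ is a large constant times $r^6(a^{-s}\Theta^{1/2})^{1/2}$. It gives $\av{|X_i|^3}\le Cb^3$, so
\[
\sum_i\av{|X_i|^3}/S^3\le Cr^{18}\Theta^{-1/4}\;.
\]
By Taylor's theorem, each factor $\av{e^{i\theta X_i/S}}$ differs from $e^{-\theta^2\Var X_i/2S^2}$ by at most $C|\theta|^3\av{|X_i|^3}/S^3$. The total error is at most
\[
C\big(\theta^2r^{16}\Theta^{-1/2}+|\theta|^3r^{18}\Theta^{-1/4}\big)\le C(\theta^2+|\theta|^3)\,a^{7/100}\;,
\]
because $\Theta\ge1/a$. This proves the estimate in both cases.

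The estimate shows that $\Phi_a(\bar f)/S_a$ is asymptotically standard normal. If $z_a\Phi_a(\bar f)$ converges in law, then $z_aS_a$ must be bounded. The characteristic function of $z_a\Phi_a(f)$ then differs from a Gaussian one by $o(1)$, so its limit is Gaussian. By linearity in $f$, all joint laws are Gaussian.
\end{proof}

\subsection{Identifying the limits}
\begin{proof}[Proof of (ii)]
For small $a$ we have $\Theta=1/a$ and $M=am_a$, and (\ref{par}) gives $r\ge a^{-1/2}/C$, where $C$ may now depend on $m$. The quantity $a^s\Theta^{-3}(f_a,Kf_a)$ is the variance of the canonical free field of mass $m_a$ on the spatial lattice. It converges to $(f,(-\nabla^2+m^2)^{-1}f)$, with $f$ periodized if $\ell<\infty$. Lemma \ref{stein} for $\bar f_a$, together with (\ref{norm}), shows that $S_a$ is bounded. The same lemma for $f_a$ then gives convergence in law. Lemma \ref{conc} gives $\av\vp/\vp_*=v/r\to1$, and (\ref{mass}) gives $\vp_*\ge(8c)^{1/4}m_a^{-1/2}a^{-s/2}$.

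For the moments, first let $f\ge0$, $X=X(f_a)$ and $g=Kf_a\ge0$. Then $X^{2k-1}$ is increasing in the field. By (\ref{st}), (\ref{split}) and (\ref{dom}),
\[
\av{X^{2k}}\le(2k-1)\sigma^2\av{X^{2k-2}}+C\delta\,\Cov(u(M^2g),X^{2k-1})+\Cov(F_1[g],X^{2k-1})\;.
\]
Since $X(M^2g)$ is an average of translates of $X$, H\"older's inequality bounds the middle term by $C\delta\av{X^{2k}}$. The last term tends to zero by (\ref{small}), because $\|g\|_1$ and every fixed moment of $X$ are bounded by powers of $r$. By induction on $k$, all moments of $\Phi_a(f)$ are bounded as $a\to0$. Every test function is a difference of two nonnegative ones. So all products of smeared fields are uniformly integrable, and their means converge.
\end{proof}

\begin{proof}[Proof of (iii)]
We show that $\Var X(f_a)=\chi_a\,(\|f_a\|_2^2+o(\Omega))$, with $\chi_a>0$ independent of $f$.

If $r\ge a^{-1/100}$, take $\chi_a=M^{-2}$. Since $Ja^2=\Theta^{-2}$ and $M\Theta=m_a$,
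\[
0\le M^{-2}\|f_a\|_2^2-(f_a,Kf_a)\le M^{-4}(f_a,-\Delta f_a)\le CM^{-2}\Omega\,m_a^{-2}\;.
\]
Lemma \ref{stein} for $\bar f_a$ gives $S^2\le CM^{-2}\Omega$. The same lemma for $f_a$ gives the claim.

If $r<a^{-1/100}$, take $\chi_a=\int G$, which is at least $C^{-1}$ by Lemma \ref{apriori}(c). Since $|f_a(z+w)-f_a(z)|\le Ca|w|$,
\[
\big|\Var X(f_a)-\chi_a\|f_a\|_2^2\big|\le C\Omega\,a\int|w|\,G\,dw\le C\Omega\,a\,r^{16}=o(\Omega)\;.
\]

In both cases $\Omega^{-1}\|f_a\|_2^2$ converges to the squared $L^2$ norm of $f$, periodized if $\ell<\infty$. By (i), the field $(\chi_a\Omega)^{-1/2}X(f_a)$ converges to white noise.
\end{proof}

\section*{Conclusion}
The affine Hamiltonian (\ref{H}) has relativistic continuum limits for every $p$ and every $n\ge2$, once the divergent mean is subtracted. Under the box condition (\ref{box}), however, no choice of bare mass, bare coupling or field normalization makes a limit non-Gaussian. The barrier fixes the sign of the field, and so removes the critical point at which the canonical models in two and three dimensions acquire their interaction.

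These results concern the direct lattice form of the affine Hamiltonian. Reference \cite{klauder} also lists three modified regularizations, which use an exponent $1-2ba^s$ and, in two cases, averages over neighboring sites. The first reduces to (\ref{H}) at $b=0$; otherwise they are different operators and are not covered here. Any rescaling of $\vp$ and $g_0$ is covered. Discrete-time actions in which the field jumps across the barrier, as reported for the scaled simulations \cite{f2}, are not, since (\ref{H}) conserves the sign at every site. We make no claim about gravity.

\end{document}
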